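\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZD}{\mathbb{Z}^d}
\newcommand{\supp}{\operatorname{supp}}

\title{Markov random fields, Poincar\'e recurrence and the 3-colored chessboard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 37A60; Secondary 60G60}
\keywords{Markov random field, Gibbs state, height function, Poincar\'e recurrence}

\begin{document}

\begin{abstract}
Chandgotia and Meyerovitch proved that a shift-invariant Markov random field
adapted to the proper $3$-colorings of $\ZD$, or to the homomorphisms from $\ZD$
to any cycle of length other than $4$, is Gibbs for a shift-invariant nearest
neighbor interaction. We give a short, self-contained proof. It uses no ergodic
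decomposition, no ergodic theorem, no slopes of height functions and no
classification of cocycles. They are replaced by Poincar\'e recurrence along the
coordinate axes and the trivial upper bound on entropy. The same idea shows in a
few lines that these fields are frozen or fully supported.
\end{abstract}

\maketitle

\section{Introduction}

A random coloring of a graph is a Markov random field if the colors in any finite
region depend on the colors outside it only through those on its boundary. It is a
nearest neighbor Gibbs state if, in addition, these conditional laws are
proportional to products of weights on cliques. The Hammersley--Clifford Theorem
\cite{HC} says that the first property implies the second when the support has a
safe symbol, that is, a color which may be substituted at any site. Without one,
the implication can fail already on finite graphs \cite{Mou}, although it
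survives for stationary finite-valued fields on $\Z$ \cite{CHMMP}.

The basic example without a safe symbol is the space $X_r$ of graph homomorphisms
from $\ZD$ to the $r$-cycle; $X_3$ is the ``$3$-colored chessboard''. The main
theorem of Chandgotia and Meyerovitch \cite[Theorem 6.1]{CM} is that for $d\ge2$
and $r\neq1,4$, shift-invariant Markov random fields adapted to $X_r$ are
nevertheless Gibbs for shift-invariant nearest neighbor interactions. The purpose
of this paper is to give a simpler proof of it (Theorem \ref{thm:main}).

The proof in \cite{CM} is the only earlier one we know of; see also the thesis
\cite{Cthesis}. Chandgotia later adapted its slope method to prove entropy
minimality for four-cycle free target graphs \cite{Cfour}. The shift-invariant
representation theorems of \cite{Cfold} and \cite{BGMMT} do not cover the result.
They are statements about specifications, and for $X_r$ with $r\ge3$, $r\ne4$, the
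corresponding statement about specifications is false \cite[Corollary 5.6]{CM}.

We keep the following plan from \cite{CM}. Colorings lift to height functions. The
conditional laws of the field are given by a shift-invariant interaction together
with a weight $e^\theta$ for each unit of volume under the height function. One
rules out $\theta\ne0$ by comparing a typical height function with the highest one
having the same boundary values, and counting patterns.

The difficulty is in the last step. In \cite{CM} the measure is first reduced to an
ergodic one with the same specification. An ergodic theorem for cocycles provides
a slope, and the convergence is shown to be uniform over directions. Extremal
slopes are treated separately, and for the other slopes a volume of order
$L^{d+1}$ is gained in a ball of radius $L$ (Theorem 6.8 and Lemmas 6.3, 6.4, 6.6
and 6.7 there).

Our observation is that no rate is needed. It is enough that the \emph{expected}
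gain per site be unbounded. In a cube, the gain at a site is bounded below by the
least number of upward steps along the $2d$ axis-parallel segments leaving it. At a
local minimum this number tends to infinity, by Poincar\'e recurrence. None of the
five results just listed is then required. We also shorten the preparation. A
single greedy procedure gives both the pivot property and the highest height
function (Proposition 4.4 and Lemma 6.5 in \cite{CM}). Since we work directly with
the measure, we never need to construct or classify Markov cocycles (Section 5 in
\cite{CM}).

Section \ref{sec:background} fixes the definitions. Sections \ref{sec:heights} and
\ref{sec:gibbs} contain the whole proof. In Section \ref{sec:support} we obtain the
support dichotomy \cite[Proposition 7.1]{CM} as a by-product.

\section{Background and Notation}\label{sec:background}

\subsection{The spaces $X_r$ and adapted measures}
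Throughout, $d\ge2$. Sites $m,n\in\ZD$ are \emph{neighbors} if $\|m-n\|_1=1$. For
$A\subset\ZD$, let $\partial A$ be the set of sites outside $A$ with a neighbor in
$A$, and put $\bar A:=A\cup\partial A$. A \emph{cube} is a set
$B_L:=\{n\in\ZD:\|n\|_\infty\le L\}$. Let $\Z_r:=\Z/r\Z$ and
\[
X_r:=\{x\in\Z_r^{\ZD}:\ x_m-x_n=\pm1\text{ for all neighbors }m,n\}.
\]
The shifts are given by $(\sigma_nx)_m=x_{m+n}$. We write $[x]_A$ for the set of
configurations equal to $x$ on $A$. For a probability measure $\mu$, we have
$x\in\supp\mu$ exactly when $\mu([x]_A)>0$ for all finite $A$.

Two configurations are \emph{homoclinic} if they differ at finitely many sites. A
probability measure $\mu$ is \emph{adapted} to $X_r$ if $\supp\mu\subset X_r$ and
every point of $X_r$ homoclinic to a point of $\supp\mu$ belongs to $\supp\mu$.
This holds, for instance, when $\supp\mu=X_r$.

\subsection{Markov random fields and Gibbs states}
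A probability measure $\mu$ on $\Z_r^{\ZD}$ is a \emph{Markov random field} if
\begin{equation}\label{eq:markov}
\mu([x]_\Lambda)=\mu([x]_A\mid[x]_{\partial A})\,\mu([x]_{\Lambda\setminus A})
\end{equation}
whenever $\Lambda$ is finite, $\bar A\subset\Lambda$ and $\mu([x]_{\partial A})>0$.

A \emph{nearest neighbor interaction} $\phi$ assigns a real number to each pattern
on a site or an edge. It is \emph{shift-invariant} if translates of a pattern
receive the same number. Put $H_\Lambda(x):=\sum_C\phi(x|_C)$, where $C$ runs over
the sites and edges contained in $\Lambda$. A Markov random field $\mu$ is a
\emph{Gibbs state} for $\phi$ if for all finite $A$ and all $x\in\supp\mu$,
\begin{equation}\label{eq:gibbs}
\mu([x]_A\mid[x]_{\partial A})=e^{H_{\bar A}(x)}/Z_{A,x|_{\partial A}},
\end{equation}
where the denominator depends only on $A$ and $x|_{\partial A}$.

\subsection{Two standard facts}
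Apart from monotone convergence, we use only the following results without proof.
\begin{itemize}
\item \emph{Poincar\'e recurrence} \cite[Theorem 1.4]{Wal}. If $T$ preserves a
probability measure and $P$ is measurable, then almost every $x\in P$ satisfies
$T^jx\in P$ for infinitely many $j\ge0$.
\item \emph{The entropy bound.} A probability vector $(t_1,\dots,t_k)$ satisfies
$-\sum_j t_j\log t_j\le\log k$.
\end{itemize}

\section{Height functions and the filling of pits}\label{sec:heights}

In this section $r\ge3$ and $r\ne4$. A \emph{height function} is a map
$h:\ZD\to\Z$ with $|h_m-h_n|=1$ for all neighbors $m,n$. Thus
$|h_m-h_n|\le\|m-n\|_1$ for all $m,n$. We call $h$ a \emph{lift} of the point
$h\bmod r$ of $X_r$.

It is classical that every $x\in X_r$ has a lift (see \cite{Sch} and
\cite[Proposition 4.1]{CM}). Indeed, label each oriented edge $(n,m)$ by the unique
integer in $\{1,-1\}$ congruent to $x_m-x_n$. The sum of the labels around a unit
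square lies in $\{0,\pm2,\pm4\}$ and is divisible by $r$, so it is $0$. As unit
squares generate all cycles of $\ZD$, the labels are the increments of a function
$h$, and we may take $h_0\equiv x_0$. Any lift has these increments. Hence
\emph{if two points of $X_r$ agree on a connected set, their lifts differ on that
set by a constant multiple of $r$.}

A site $n$ is a \emph{pit} of $h$, or of $h\bmod r$, if $h_m=h_n+1$ for all
neighbors $m$ of $n$. To \emph{raise} the pit is to add $2$ to $h_n$, which gives
another height function. Such moves are familiar from the theory of tilings
\cite{Thu}. The formula in the next lemma is that of the largest Lipschitz
extension \cite{McS}, and the descending path in its proof is taken from
\cite[Lemma 6.5]{CM}.

\begin{lemma}[Filling]\label{lem:fill}
Let $h$ be a height function and $B\subset\ZD$ a finite set. Starting from $h$,
raise pits in $B$ one at a time for as long as possible. The process ends, and its
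result is
\[
h^B_n:=\min_{m\notin B}\,\bigl(h_m+\|m-n\|_1\bigr).
\]
\end{lemma}

\begin{proof}
A height function equal to $h$ off $B$ is at most $h^B$, by the Lipschitz bound. So
the process ends, at some $g\le h^B$ with no pit in $B$. Every site of $B$ then has
a neighbor at which $g$ is smaller by $1$. Following such neighbors from a site
$n$, we reach some $m\notin B$ after $k\ge\|m-n\|_1$ steps. Hence
$g_n=h_m+k\ge h^B_n$.
\end{proof}

For $x\in X_r$ with lift $h$, the filled configuration and the number of moves
made are
\[
x^B:=h^B\bmod r,\qquad N_B(x):=\tfrac12\sum_{n\in B}(h^B_n-h_n).
\]
Neither depends on the lift. The complement of a cube is connected, so points that
agree off a cube have lifts that agree off it. Therefore
\begin{equation}\label{eq:same}
x^B=y^B\quad\text{whenever $x,y\in X_r$ agree outside the cube $B$.}
\end{equation}

To estimate $N_B$ we look only along the axes. For $L\ge1$ let
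\[
u_L(x):=\min_{e\in\{\pm e_1,\dots,\pm e_d\}}\tfrac12\,(h_{Le}-h_0+L),
\]
where $e_1,\dots,e_d$ is the standard basis. This is the least number of upward
steps of $h$ on any of the $2d$ paths $0,e,2e,\dots,Le$. Let $P\subset X_r$ be the
event that the origin is a pit.

\begin{lemma}[Room above a pit]\label{lem:room}\leavevmode
\begin{enumerate}
\item If $h$ lifts $x$ and $\|m-n\|_\infty\ge L$, then
$h_m+\|m-n\|_1\ge h_n+2u_L(\sigma_nx)$.
\item For any shift-invariant probability measure on $X_r$, we have
$u_L\uparrow\infty$ almost everywhere on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $e\in\{\pm e_1,\dots,\pm e_d\}$ with $\langle m-n,e\rangle\ge L$. Then
\[
h_m+\|m-n\|_1=h_m+\|m-(n+Le)\|_1+L\ \ge\ h_{n+Le}+L\ \ge\ h_n+2u_L(\sigma_nx).
\]
(2) Apply Poincar\'e recurrence to $P$ and each $\sigma_e$. For almost every
$x\in P$, each of the $2d$ rays $0,e,2e,\dots$ contains infinitely many pits. Every
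step out of a pit is upward.
\end{proof}

\section{Invariant Markov random fields on $X_r$ are Gibbs}\label{sec:gibbs}

\begin{thm}[Chandgotia--Meyerovitch]\label{thm:main}
Let $d\ge2$, $r\ge2$ and $r\ne4$. If $\mu$ is a shift-invariant Markov random field
adapted to $X_r$, then there is a shift-invariant nearest neighbor interaction for
which $\mu$ is a Gibbs state.
\end{thm}

The space $X_2$ consists of two points which differ at every site, so for $r=2$ the
zero interaction works. From now on let $r\ge3$, and let $\mu$ be as in the theorem.
For $i\in\Z_r$ put
\[
p_i:=\mu\bigl(x_0=i-1,\ x=i\text{ on }\partial\{0\}\bigr),\qquad
q_i:=\mu\bigl(x_0=i+1,\ x=i\text{ on }\partial\{0\}\bigr).
\]
Then $\mu(P)=\sum_ip_i$. By adaptedness, $p_i>0$ if and only if $q_i>0$. We can
therefore choose real numbers $a_i$, and denote their mean by $\theta$, so that
\[
q_i=e^{a_i}p_i,\qquad\theta=\frac1r\sum_{i\in\Z_r}a_i.
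\]
The theorem will follow from the next statement, which plays the role of
\cite[Proposition 6.2]{CM}.

\begin{prop}\label{prop:drift}
If $\theta\ne0$, then $p_i=q_i=0$ for all $i$.
\end{prop}

We first write down the interaction. The numbers $a_i-\theta$ sum to zero, so there
are real numbers $(b_i)_{i\in\Z_r}$ with
\[
a_i=\theta+2d\,(b_i-b_{i-1}).
\]
Let $\phi$ give the value $b_i$ to every edge whose two colors are $i$ and $i+1$,
in either order, and $0$ to all other patterns. This interaction is
shift-invariant. For $x\in\supp\mu$ and finite $\Lambda$ define
\[
D_\Lambda(x):=\log\mu([x]_\Lambda)-H_\Lambda(x).
\]

\begin{lemma}\label{lem:gain}
If $x\in\supp\mu$, $\Lambda$ is finite and $\bar B\subset\Lambda$, then
$x^B\in\supp\mu$ and
\[
D_\Lambda(x^B)-D_\Lambda(x)=\theta N_B(x).
\]
\end{lemma}

\begin{proof}
Suppose that $y$ is obtained from $x$ by raising one pit $n\in B$, whose neighbors
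have color $i$. By adaptedness, $y\in\supp\mu$. By \eqref{eq:markov} with $A=\{n\}$
and shift-invariance,
\[
\mu([y]_\Lambda)/\mu([x]_\Lambda)=q_i/p_i=e^{a_i}.
\]
The $2d$ edges at $n$ change their colors from $\{i-1,i\}$ to $\{i,i+1\}$, so
$H_\Lambda(y)-H_\Lambda(x)=2d(b_i-b_{i-1})$. Thus each move adds $\theta$ to
$D_\Lambda$. By Lemma \ref{lem:fill}, $N_B(x)$ such moves lead from $x$ to $x^B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
Passing to the image of $\mu$ under $x\mapsto-x$ replaces $(p_i,q_i,a_i)$ by
$(q_{-i},p_{-i},-a_{-i})$. So we may assume that $\theta>0$.

Let $L\ge1$, $B=B_{2L-1}$ and $\Lambda=B_{2L}$. Take $x\in\supp\mu$ with lift $h$.
We have $h^B\ge h$ everywhere, and Lemma \ref{lem:room}(1) gives
$h^B_n-h_n\ge2u_L(\sigma_nx)$ for $n\in B_L$. Hence, by Lemma \ref{lem:gain},
\[
\theta\sum_{n\in B_L}u_L(\sigma_nx)\ \le\ \theta N_B(x)
\ =\ D_\Lambda(x^B)-D_\Lambda(x)\ \le\ -\log\mu([x]_\Lambda)+c\,|\Lambda|,
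\]
where $c:=2d\max_i|b_i|$. The last inequality holds because
$\mu([x^B]_\Lambda)\le1$ and $\Lambda$ contains at most $d|\Lambda|$ edges.

Integrate the two outer expressions. By shift-invariance the left one gives
$\theta|B_L|\int u_L\,d\mu$. By the entropy bound the right one gives at most
$(\log r+c)|\Lambda|$. Since $|\Lambda|\le2^d|B_L|$,
\begin{equation}\label{eq:bounded}
\int u_L\,d\mu\ \le\ \frac{2^d(\log r+c)}{\theta}\qquad\text{for all }L.
\end{equation}
But $u_L\ge0$, and $u_L\uparrow\infty$ almost everywhere on $P$ by Lemma
\ref{lem:room}(2). Monotone convergence forces $\mu(P)=0$. So all the $p_i$ vanish,
and with them all the $q_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If all the $p_i$ vanish, choose all the $a_i$ to be $0$. Otherwise apply
Proposition \ref{prop:drift}. In both cases $\theta=0$.

Let $A$ be finite and let $x,z\in\supp\mu$ agree on $\partial A$. Let $y$ equal $z$
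on $A$ and $x$ elsewhere. By \eqref{eq:markov}, for every finite
$\Lambda\supset\bar A$,
\begin{equation}\label{eq:ratio}
\frac{\mu([y]_\Lambda)}{\mu([x]_\Lambda)}
=\frac{\mu([z]_A\mid[z]_{\partial A})}{\mu([x]_A\mid[x]_{\partial A})}>0,
\end{equation}
so $y\in\supp\mu$. Take a cube $B\supset A$ and $\Lambda=\bar B$. Lemma
\ref{lem:gain} and \eqref{eq:same} give
\[
D_\Lambda(x)=D_\Lambda(x^B)=D_\Lambda(y^B)=D_\Lambda(y).
\]
The logarithm of the ratio \eqref{eq:ratio} is therefore
$H_\Lambda(y)-H_\Lambda(x)$. Only edges meeting $A$ contribute to this difference,
and $y=z$ on $\bar A$, so it equals $H_{\bar A}(z)-H_{\bar A}(x)$. Thus for
$x\in\supp\mu$ the quantity $\mu([x]_A\mid[x]_{\partial A})\,e^{-H_{\bar A}(x)}$
depends only on $A$ and $x|_{\partial A}$. This is \eqref{eq:gibbs}.
\end{proof}

\section{Adapted invariant measures are frozen or fully supported}\label{sec:support}

This section is not needed for Theorem \ref{thm:main}. Call $\mu$ \emph{frozen} if
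no point of $\supp\mu$ is homoclinic to a different point of $X_r$. The following
dichotomy is \cite[Proposition 7.1]{CM}, where it is stated for Markov random
fields and proved using slopes and three extension lemmas.

\begin{prop}\label{prop:support}
Let $r\ge3$, $r\ne4$, and let $\mu$ be a shift-invariant probability measure adapted
to $X_r$. If $\mu(P)=0$ then $\mu$ is frozen, and if $\mu(P)>0$ then
$\supp\mu=X_r$.
\end{prop}

\begin{proof}
If $\mu(P)=0$, then no point of $\supp\mu$ has a pit. If $x\in\supp\mu$ and
$y\in X_r$ agree off a cube $B$, then $y\in\supp\mu$, and $x=x^B=y^B=y$ by
\eqref{eq:same}.

If $\mu(P)>0$, then Lemma \ref{lem:room} provides a point of $\supp\mu$ with a lift
$h$ such that $h_m+\|m\|_1\to\infty$ as $\|m\|_1\to\infty$. Let $z\in X_r$ have lift
$f$, and let $F$ be finite and nonempty. We must show that $\mu([z]_F)>0$.
Translating $z$, $f$ and $F$ by one step if necessary, we may assume that
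$f\equiv h\pmod2$. Adding a multiple of $2r$ to $f$, we may also assume that
$f\ge h$ on $F$. The function
\[
g_m:=\max\Bigl\{h_m,\ \max_{n\in F}\bigl(f_n-\|m-n\|_1\bigr)\Bigr\}
\]
is $1$-Lipschitz and has the parity of $h$, so it is a height function. It equals
$f$ on $F$, and it equals $h$ off a finite set. By adaptedness, $g\bmod r$ lies in
$[z]_F\cap\supp\mu$.
\end{proof}

\section{Conclusion and a further problem}

Theorem \ref{thm:main} comes down to two facts about the room available above a
site. A nonzero volume weight bounds its expectation, as in \eqref{eq:bounded},
while recurrence makes it infinite at almost every pit. Both facts hold without
ergodicity, and neither involves a growth rate.

Homomorphisms from $\ZD$ to a connected four-cycle free graph lift to its universal
cover, which is a tree \cite{Cfour}. We have used that for a cycle this tree is a
line, so that heights are ordered and there is a single parameter $\theta$. It would
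be interesting to know whether recurrence can replace slopes in that setting too.

\begin{thebibliography}{99}

\bibitem{BGMMT}
S.~Barbieri, R.~G\'omez, B.~Marcus, T.~Meyerovitch and S.~Taati.
Gibbsian representations of continuous specifications: the theorems of Kozlov and
Sullivan revisited. \emph{Comm. Math. Phys.} 382, 2021. arXiv:2001.03880.

\bibitem{Cthesis}
N.~Chandgotia. \emph{Markov random fields, Gibbs states and entropy minimality}.
PhD thesis, University of British Columbia, 2015.

\bibitem{Cfour}
N.~Chandgotia. Four-cycle free graphs, height functions, the pivot property and
entropy minimality. \emph{Ergodic Theory Dynam. Systems} 37, 2017.
arXiv:1411.4029.

\bibitem{Cfold}
N.~Chandgotia. Generalisation of the Hammersley--Clifford theorem on bipartite
graphs. \emph{Trans. Amer. Math. Soc.} 369, 2017. arXiv:1406.1849.

\bibitem{CHMMP}
N.~Chandgotia, G.~Han, B.~Marcus, T.~Meyerovitch and R.~Pavlov.
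One-dimensional Markov random fields, Markov chains and topological Markov fields.
\emph{Proc. Amer. Math. Soc.} 142:227--242, 2014.

\bibitem{CM}
N.~Chandgotia and T.~Meyerovitch. Markov random fields, Markov cocycles and the
3-colored chessboard. \emph{Israel J. Math.} 215:909--964, 2016. arXiv:1305.0808.

\bibitem{HC}
J.~M. Hammersley and P.~Clifford. Markov fields on finite graphs and lattices.
Unpublished manuscript, 1971.

\bibitem{McS}
E.~J. McShane. Extension of range of functions.
\emph{Bull. Amer. Math. Soc.} 40:837--842, 1934.

\bibitem{Mou}
J.~Moussouris. Gibbs and Markov random systems with constraints.
\emph{J. Statist. Phys.} 10:11--33, 1974.

\bibitem{Sch}
K.~Schmidt. The cohomology of higher-dimensional shifts of finite type.
\emph{Pacific J. Math.} 170:237--269, 1995.

\bibitem{Thu}
W.~P. Thurston. Conway's tiling groups.
\emph{Amer. Math. Monthly} 97:757--773, 1990.

\bibitem{Wal}
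P.~Walters. \emph{An introduction to ergodic theory}.
Graduate Texts in Mathematics 79, Springer, 1982.

\end{thebibliography}
\end{document}
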